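\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[0]{label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title[Dominating values for non-degenerate singularities]{Dominating values of the spectrum and higher Durfee--Saito inequalities for non-degenerate singularities}
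\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the spectrum of a Newton non-degenerate hypersurface singularity of dimension $n$ with K.~Saito's continuous distribution, by means of estimates which are uniform in the Newton polyhedron. For polyhedra dilated by a large enough factor, depending only on $n$, we solve Saito's problem on dominating values: they form exactly the interval $(0,n/2]$. For these singularities, the higher Durfee--Saito conjectures of Eriksson and Freixas i Montplet follow in all dimensions and at all Hodge levels. We also prove the secondary conjectures, which govern the degeneration of analytic torsion, whenever the facets of the polyhedron have small weights.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with upper bounds for the Hodge numbers of a Milnor fiber in terms of the Milnor number. The first problem of this kind is due to Durfee \cite{Durfee}, who predicted the inequality $6p_g\leq\mu$ for surfaces in $\C^3$. K.~Saito \cite{KSaito} placed it in a wider setting, by comparing the whole spectrum of a singularity with the law of a sum of independent uniform variables. More recently, Eriksson--Freixas i Montplet \cite{EF1,EF2} found that the same comparison controls the degeneration of holomorphic analytic torsion, and they proposed one inequality for each step in the first half of the Hodge filtration.

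The guiding example is the ordinary point of multiplicity $d$ in $\C^3$, for which
$$6p_g=d(d-1)(d-2),\qquad \mu=(d-1)^3.$$
The terms of degree $3$ and $2$ agree, and only the term of degree $1$ decides Durfee's inequality. We will see that the same cancellation occurs next to the middle Hodge number in every even dimension. It prevents a conclusion from two-term asymptotics alone.

We now fix the notation for our results. Let $n\geq1$, put $N=n+1$, and let $f\colon(\C^{N},0)\to(\C,0)$ have an isolated critical point, with Milnor number $\mu$ and spectral numbers $\alpha_1,\ldots,\alpha_\mu\in(0,N)$. For $r\in\R$ we set
$$\sigma_f(r)=\#\{j\mid\alpha_j\leq r\},\qquad \Phi_N(r)=\vol\Big\{x\in[0,1]^N\ \Big|\ \sum x_i\leq r\Big\},\qquad D_f(r)=\mu\,\Phi_N(r)-\sigma_f(r).$$
A number $r>0$ is a \emph{dominating value} for $f$ if $D_f(r)>0$. Saito's problem \cite[(2.8)]{KSaito} is to find the values which are dominating for all $f$ of a given dimension. Since $\sigma_f(1)=p_g$, the value $r=1$ corresponds to the inequality $N!\,p_g<\mu$.

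We consider germs which are convenient and non-degenerate with respect to their Newton polyhedron. Our first result solves Saito's problem for dilated polyhedra.

\begin{introtheo}\label{A}
For every $n\geq1$ there is an integer $t_0$ with the following property.
\begin{enumerate}
\item Let $\Gamma\subset\R^{N}$ be any convenient Newton polyhedron and $t\geq t_0$ an integer. If $f$ is non-degenerate with Newton polyhedron $t\Gamma$, then every $r\in(0,n/2]$ is a dominating value for $f$.
\item If $r>n/2$, there are such germs, with $t$ arbitrarily large, for which $r$ is not dominating.
\end{enumerate}
\end{introtheo}

The theorem is proved in section \ref{section:dilated}. It applies for instance to $g(x_1^t,\ldots,x_N^t)$, for every convenient non-degenerate germ $g$. We stress that $t_0$ depends neither on $\Gamma$ nor on $r$.

Earlier work deals mostly with $r\leq1$. For $n\geq2$, the value $r=1$ was treated by Yau--Zhang \cite{YauZhang} for weighted homogeneous germs. It is now known to be dominating for all germs: see Liu--Yau--Zhang \cite{LYZ}, and the works of Du, J.~Liu and Tang discussed there. The closest predecessor of Theorem \ref{A} is due to Kerner--N\'emethi \cite{KN}, who obtain the case $r=1$ for sufficiently large dilates of a fixed polyhedron. The idea of comparing the second terms of the Ehrhart and Kouchnirenko polynomials is theirs. Kerner \cite{Kerner} deduced corresponding bounds for $r<1$. For arbitrary $r$, Almir\'on--Schulze \cite{AS} prove that $D_f(r)/\mu$ tends to $0$ along the dilates of a fixed polyhedron, which leaves the sign undetermined.

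Away from the endpoint $n/2$, no divisibility of the polyhedron is needed. Write the equations of its compact facets as $w_1u_1+\cdots+w_Nu_N=1$, and let $\eps$ be the largest of all the weights $w_i$ which occur. Let $W_i$ be $n!$ times the volume of the region below the polyhedron in the hyperplane $u_i=0$. We put $W=\sum W_i$ and $\rho=\Phi_N'$.

\begin{introtheo}\label{B}
There is a constant $C$, depending only on $n$, such that for every convenient non-degenerate $f$ and every $r\in[0,N]$:
\begin{enumerate}
\item $\displaystyle \Big|\,D_f(r)-W\Big(\frac12-\frac rN\Big)\rho(r)\,\Big|\ \leq\ \frac{\min_iW_i}{2}\,\rho(r)+C\eps W$;
\item $\displaystyle \Big|\,\int_0^rD_f(s)\,ds-W\int_0^r\Big(\frac12-\frac sN\Big)\rho(s)\,ds\,\Big|\ \leq\ C\eps W$.
\end{enumerate}
\end{introtheo}

This is the subject of section \ref{section:weights}. The coefficient $1/2$ on the right of (a) is optimal. The function $\sigma_f$ is an alternating sum of lattice point counts, and estimating these separately would lose that coefficient. Instead, we use a cyclic cover and the Jacobian algebra to show that the whole alternating sum can only increase when one of the summations is replaced by an integration.

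We finally turn to the conjectures of \cite{EF2}. Let $s_p=\dim\Gr_F^pH^n(M_f)$, where $M_f$ is the Milnor fiber. Let $\Upsilon(m,p)$ be the number of permutations of $m$ letters with at most $p$ descents, so that $\Upsilon(m,p)=m!\,\Phi_m(p+1)$. The \emph{higher Durfee--Saito conjecture} \cite[Conj.~B]{EF2} states that
\begin{equation}\label{eq:higher}
s_n+s_{n-1}+\cdots+s_{n-p}<\frac{\Upsilon(n+1,p)}{(n+1)!}\,\mu\qquad\text{for }0\leq p<\lfloor n/2\rfloor.
\end{equation}
The left hand side is $\sigma_f(p+1)$, so this says that $p+1$ is dominating. In our notation, the \emph{secondary conjecture} \cite[Conj.~$\widetilde{\mathrm B}$]{EF2} reads
\begin{equation}\label{eq:secondary}
\kappa_p(f):=\int_p^{p+1}D_f(s)\,ds>0\qquad\text{for }0\leq p<n/2.
\end{equation}

\begin{introtheo}\label{C}
For every $n\geq1$ there is $\eps_0>0$ such that the following holds for convenient non-degenerate germs $f$.
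\begin{enumerate}
\item If $\eps\leq\eps_0$, all the inequalities \eqref{eq:secondary} hold.
\item If $\eps\leq\eps_0$, the inequalities \eqref{eq:higher} hold for $p+1<n/2$. For $n$ odd, these are all of them.
\item If $f$ is as in Theorem \ref{A} (a), all the inequalities \eqref{eq:higher} and \eqref{eq:secondary} hold.
\end{enumerate}
\end{introtheo}

For $p=0$ and large Newton polyhedra, \eqref{eq:secondary} was proved in \cite{EF1}. For $p\geq1$, the only previous evidence we know of is in \cite{EF2}. It consists of numerical verifications and of cases obtained by double suspension. The consequence of Theorem \ref{C} for analytic torsion is given in Corollary \ref{cor:torsion}.

We do not prove the conjectures for arbitrary isolated singularities. Degenerate germs and polyhedra with large weights remain open, apart from the ordinary multiple points of Proposition \ref{prop:ordinary}. We have not computed the constants $t_0$ and $\eps_0$.

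\section{The spectrum of a non-degenerate singularity}\label{section:background}

Throughout the article, the constants implied by $O(\cdot)$ depend only on $n$, unless a subscript indicates otherwise. We write $[N]=\{1,\ldots,N\}$, $|u|=\sum u_i$, $\one=(1,\ldots,1)$ and $c_+=\max(c,0)$. The fractional part of $c$ is $\{c\}$, and $e_1,\ldots,e_N$ is the standard basis of $\R^N$.

\subsection{Background on Saito's distribution}
Let $\nabla g(r)=g(r)-g(r-1)$. By inclusion and exclusion,
$$\Phi_k(r)=\nabla^k\frac{r_+^k}{k!},\qquad \rho(r)=\Phi_N'(r)=\nabla^N\frac{r_+^n}{n!}.$$
The function $\rho$ is continuous, positive on $(0,N)$, and invariant under $r\mapsto N-r$. The Leibniz rule $\nabla^N(rg(r))=r\nabla^Ng(r)+N\nabla^{n}g(r-1)$, applied to $g(r)=r_+^n/n!$, gives
\begin{equation}\label{eq:recurrence}
\Phi_n(r-1)=\Phi_N(r)-\frac rN\,\rho(r).
\end{equation}

\subsection{Background on Newton polyhedra}\label{subsec:newton}
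Let $\Gamma\subset\R^N_{\geq0}$ be a convenient Newton polyhedron. This means that $\Gamma$ is the convex hull of $S+\R_{\geq0}^N$, for a set $S\subset\Z^N_{\geq0}\setminus\{0\}$ which meets every coordinate axis. A compact facet $F$ has an equation $\langle a_F,u\rangle=\ell_F$, with $a_F\in\Z_{>0}^N$ primitive. We denote by $v_F$ its lattice volume, normalized so that a unimodular simplex has volume $1$. We put
$$w_{F,i}=\frac{a_{F,i}}{\ell_F},\qquad \eps=\eps(\Gamma)=\max_{F,i}w_{F,i},\qquad \nu(u)=\min_F\sum_iw_{F,i}u_i,$$
so that $\Gamma=\{u\in\R^N_{\geq0}\mid\nu(u)\geq1\}$. Each $F$ has a vertex with $u_i\geq1$. Hence $\eps(\Gamma)\leq1$ and $\eps(t\Gamma)\leq1/t$.

For $I\subset[N]$ we regard $\R^I$ as a coordinate subspace of $\R^N$, and we set
$$V_I=|I|!\,\vol\{u\in\R^I_{\geq0}\mid\nu(u)\leq1\},\qquad L_I(c)=L_I^\Gamma(c)=\#\{u\in\Z^I_{>0}\mid\nu(u)\leq c\}.$$
In particular $V_\emptyset=1$, $L_\emptyset(c)=1$ for $c\geq0$, and all the $L_I$ vanish for $c<0$. We abbreviate $V=V_{[N]}$, $W_i=V_{[N]\setminus\{i\}}$ and $W=\sum W_i$.

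The projection $\pi_i$ along $e_i$ maps $\{\nu=1\}$ bijectively onto $\{u_i=0,\ \nu\leq1\}$. It sends the lattice of $F$ to a sublattice of index $a_{F,i}$. Therefore
\begin{equation}\label{eq:W}
W_i=\sum_Fa_{F,i}v_F,\qquad W=\sum_F|a_F|\,v_F.
\end{equation}
The inequalities $\nu(u)\leq\nu(u+se_j)\leq\nu(u)+\eps s$, for $s\geq0$, have two consequences. First, $V_{I\cup\{j\}}\geq V_I/\eps$ for $j\notin I$, so that
\begin{equation}\label{eq:smallfaces}
V_I\leq\eps W\qquad\text{for }|I|\leq n-1.
\end{equation}
Second, attaching the cube $u-[0,1)^I$ to each lattice point $u$, we find for $I\neq\emptyset$ that
\begin{equation}\label{eq:sandwich}
\frac{V_I}{|I|!}(c-N\eps)_+^{|I|}\leq L_I(c)\leq\frac{V_I}{|I|!}c_+^{|I|}.
\end{equation}

\subsection{The spectrum in terms of lattice points}
A germ $f$ with Newton polyhedron $\Gamma$ is \emph{non-degenerate} if its restrictions to the compact faces of $\Gamma$ have no critical point in $(\C^*)^N$. We use the following classical results. Part (a) is due to Kouchnirenko \cite{Kouchnirenko}. The description of the spectrum was proposed by Steenbrink \cite{Steenbrink}, and proved by M.~Saito \cite{MSaito} and Varchenko--Khovanskii \cite{VK}.

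\begin{theo}\label{theo:classical}
Let $f\in\oc=\C\{x_1,\ldots,x_N\}$ be convenient and non-degenerate, with a critical point at $0$ and Jacobian ideal $J_f$.
\begin{enumerate}
\item We have $\mu=\sum_I(-1)^{N-|I|}V_I$.
\item We have $\sigma_f(r)=\dim\oc/(J_f+\af_f(r))$, where $\af_f(r)$ is the ideal generated by the monomials $x^{u-\one}$ with $u\in\Z_{>0}^N$ and $\nu(u)>r$.
\item We have $\sum_jz^{\alpha_j}=\sum_I(-1)^{N-|I|}(1-z)^{|I|}\sum_{u\in\Z^I_{\geq0}}z^{\nu(u)}$.
\end{enumerate}
\end{theo}

Thus $D_f$ depends only on $\Gamma$, and we also write $D_\Gamma$ for it. Recall moreover that the spectrum is invariant under $\alpha\mapsto N-\alpha$ \cite{Steenbrink}.

For a family $K=(K_I)_{I\subset[N]}$ of functions on $\R$, we define
$$\Sc[K](r)=\sum_I(-1)^{N-|I|}\,\nabla^{|I|}K_I\,(r-N+|I|).$$
In (c), a lattice point with support $I$ has total coefficient $(1-z)^{|I|}(-z)^{N-|I|}$. Summing the coefficients of the powers $z^\alpha$ with $\alpha\leq r$, we obtain
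\begin{equation}\label{eq:counting}
\sigma_f=\Sc[L].
\end{equation}
The next lemma records how $\Sc$ acts on two-term expansions.

\begin{lem}\label{lem:bookkeeping}
Let $r\in[0,N]$, let $P,P_1,\ldots,P_N,Q\in\R$ and $R\geq0$, and put $P'=\sum P_i$. Suppose that for all $c\in r+\Z$ with $c\leq N$ we have
$$K_{[N]}(c)=P\frac{c_+^N}{N!}+\Big(Q-\frac{P'}2\Big)\frac{c_+^n}{n!}+O(R),\qquad K_{[N]\setminus\{i\}}(c)=P_i\frac{c_+^n}{n!}+O(R),$$
and $K_I(c)=O(R)$ for $|I|\leq n-1$. Then
$$(P-P')\,\Phi_N(r)-\Sc[K](r)=\Big(P'\Big(\frac12-\frac rN\Big)-Q\Big)\rho(r)+O(R).$$
\end{lem}

\begin{proof}
By definition, $\Sc[K](r)=P\Phi_N(r)+(Q-P'/2)\rho(r)-P'\Phi_n(r-1)+O(R)$. It remains to substitute \eqref{eq:recurrence}.
\end{proof}

\section{Polyhedra with small weights}\label{section:weights}

In this section $f$ is as in Theorem \ref{theo:classical}. We number the coordinates so that $W_1=\min_iW_i$; in particular $W_1\leq W/N$. By Theorem \ref{theo:classical} (a) and \eqref{eq:smallfaces},
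\begin{equation}\label{eq:mu}
\mu=V-W+O(\eps W).
\end{equation}

\subsection{The spectrum and cyclic covers}
Let $f'$ be the restriction of $f$ to $x_1=0$, and let $f_m=f(x_1^m,x_2,\ldots,x_N)$ for $m\geq1$. These germs are convenient and non-degenerate. Their Newton functions are $\nu(0,u_2,\ldots,u_N)$ and $\nu(u_1/m,u_2,\ldots,u_N)$.

\begin{lem}\label{lem:cover}
For all $r\in\R$ we have $\sigma_{f_m}(r)\geq m\,\sigma_f(r)+(m-1)\,\sigma_{f'}(r-1)$.
\end{lem}

\begin{proof}
We first prove an upper bound, and then apply the symmetry of the spectrum. Put $y=(x_1^m,x_2,\ldots,x_N)$ and $A=\C\{y\}$, and regard $f$ as an element of $A$. The decomposition $\oc=\bigoplus_{j=1}^mx_1^{j-1}A$ is compatible with the ideal $J_{f_m}+\af_{f_m}(r)$. Write this ideal as $\bigoplus_jx_1^{j-1}\mathfrak b_j$.

For $j=m$ we find $\mathfrak b_m=J_f+\af_f(r)$, which has colength $\sigma_f(r)$. For $j<m$, the ideal $\mathfrak b_j$ contains $y_1\partial_1f,\partial_2f,\ldots,\partial_Nf$. It also contains the monomials $y^{u-\one}$, $u\in\Z^N_{>0}$, with $\nu(u-e_1+\frac jme_1)>r$, and in particular those with $\nu(u-e_1)>r$. Hence $(\mathfrak b_j:y_1)$ contains $J_f+\af_f(r)$, and the image of $\mathfrak b_j$ in $A/(y_1)$ contains $J_{f'}+\af_{f'}(r)$. The exact sequence
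$$0\to A/(\mathfrak b_j:y_1)\xrightarrow{\ y_1\ }A/\mathfrak b_j\to A/(\mathfrak b_j+(y_1))\to0$$
then shows that $\dim A/\mathfrak b_j\leq\sigma_f(r)+\sigma_{f'}(r)$. Summing over $j$, we obtain
$$\sigma_{f_m}(r)\leq m\,\sigma_f(r)+(m-1)\,\sigma_{f'}(r).$$
On the other hand, Theorem \ref{theo:classical} (a) gives $\mu(f_m)=m\mu(f)+(m-1)\mu(f')$. The numbers of spectral numbers greater than $r$ therefore satisfy the opposite inequality. Now use the symmetry $\alpha\mapsto N-\alpha$ for $f_m$ and $f$, and $\alpha\mapsto N-1-\alpha$ for $f'$. With $s=N-r$, this gives
$$\#\{\alpha_j(f_m)<s\}\geq m\,\#\{\alpha_j(f)<s\}+(m-1)\,\#\{\alpha_j(f')<s-1\}$$
for every real $s$. Taking limits from the right proves the lemma.
\end{proof}

For $c\in\R$ and $u=(u_2,\ldots,u_N)\in\R^n_{\geq0}$, the length of $\{u_1\geq0\mid\nu(u_1,u)\leq c\}$ is
\begin{equation}\label{eq:height}
h_1(c,u)=\max_F\ \frac1{w_{F,1}}\Big(c-\sum_{i\geq2}w_{F,i}u_i\Big)_+.
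\end{equation}
We define a family $H$ by $H_I=L_I$ if $1\notin I$, and by
$$H_I(c)=\sum_{u\in\Z_{>0}^{I\setminus\{1\}}}h_1(c,u)\qquad\text{if }1\in I.$$

\begin{prop}\label{prop:flow}
We have $\sigma_f\leq\Sc[H]$.
\end{prop}

\begin{proof}
For the germ $f_m$, the counting function of index $I$ is $\sum_u\lfloor m\,h_1(c,u)\rfloor$ if $1\in I$, and $L_I(c)$ otherwise. By \eqref{eq:counting}, the quotient $\sigma_{f_m}(r)/m$ therefore converges to the sum of the terms of $\Sc[H](r)$ with $1\in I$. By \eqref{eq:counting} applied to $f'$, the remaining terms add up to $-\sigma_{f'}(r-1)$. We conclude by dividing the inequality of Lemma \ref{lem:cover} by $m$ and letting $m\to\infty$.
\end{proof}

\subsection{Summation of convex functions}
The summand in $H_I$ is convex, so that the trapezoidal and midpoint rules bound the sum from both sides. This gives error terms which do not depend on the number of facets.

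Let $J\subset[N]$ have $k\geq1$ elements. Consider a function on $\R\times\R_{\geq0}^J$ of the form
$$h(c,u)=\max_F\ \lambda_F\Big(c-\sum_{i\in J}w_{F,i}u_i\Big)_+,\qquad\lambda_F>0.$$
It is convex, non-increasing in each $u_i$, and compactly supported in $u$. Moreover
\begin{equation}\label{eq:shift}
h(c,u+e_i)\geq h(c-\eps,u).
\end{equation}
For $J'\subset J$, let $Z_{J'}$ be the integral of $h(1,\cdot)$ over $\R^{J'}_{\geq0}$. By homogeneity, the integral of $h(c,\cdot)$ over the same set is $Z_{J'}c_+^{|J'|+1}$.

\begin{lem}\label{lem:summation}
Let $c\leq N$.
\begin{enumerate}
\item In the integral of $h(c,\cdot)$ over $\R_{\geq0}^{J'}$, replace some of the integrations by summations over $\Z_{>0}$, or by integrations over $[1/2,\infty)$. The result is $Z_{J'}\big(c_+^{|J'|+1}+O(\eps)\big)$.
\item We have
$$\sum_{u\in\Z^J_{>0}}h(c,u)\leq\int_{[1/2,\infty)^J}h(c,u)\,du,$$
and each side is of the form
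$$Z_J\,c_+^{k+1}-\frac12\sum_{i\in J}Z_{J\setminus\{i\}}\big(c_+^k+O(\eps)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
On a non-negative, non-increasing function, each of the operations in (a) gives a value between $\int_1^\infty$ and $\int_0^\infty$. By \eqref{eq:shift}, the result therefore lies between $Z_{J'}(c-N\eps)_+^{|J'|+1}$ and $Z_{J'}c_+^{|J'|+1}$. This proves (a).

For (b), a convex, non-increasing function $\phi$ with compact support in $[0,\infty)$ satisfies
$$\int_0^\infty\phi-\frac{\phi(0)}2\ \leq\ \sum_{j\geq1}\phi(j)\ \leq\ \int_{1/2}^\infty\phi\ \leq\ \int_0^\infty\phi-\frac{\phi(1)}2.$$
The middle inequality, applied in each variable, gives the first assertion. For the second one, start from the integral over $\R_{\geq0}^J$ and replace the integrations one at a time. When the variable $u_i$ is treated, the value decreases by an amount between $T_1/2$ and $T_0/2$. Here $T_j$ is the result of applying the current operations in the other variables to $h(c,\cdot)|_{u_i=j}$. By (a) and \eqref{eq:shift}, both $T_0$ and $T_1$ are of the form $Z_{J\setminus\{i\}}(c_+^k+O(\eps))$.
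\end{proof}

\subsection{Two-term estimates and dominating values}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Lemma \ref{lem:summation} to the function $h_1$ of \eqref{eq:height}, with $J=\{2,\ldots,N\}$. In this case $Z_{I\setminus\{1\}}=V_I/|I|!$ whenever $1\in I$. Part (b) of the lemma gives
\begin{equation}\label{eq:H}
H_{[N]}(c)=V\frac{c_+^N}{N!}-\frac{W-W_1}2\,\frac{c_+^n}{n!}+O(\eps W).
\end{equation}
For the other $H_I$ we use part (a) if $1\in I$, and \eqref{eq:sandwich} if $1\notin I$. Together with \eqref{eq:smallfaces}, they show that $H_{[N]\setminus\{i\}}(c)=W_ic_+^n/n!+O(\eps W)$, and that $H_I(c)=O(\eps W)$ for $|I|\leq n-1$. Thus Lemma \ref{lem:bookkeeping} applies with $P=V$, $P_i=W_i$, $Q=W_1/2$ and $R=\eps W$. By Proposition \ref{prop:flow} and \eqref{eq:mu},
$$D_f(r)\geq\Big(W\Big(\frac12-\frac rN\Big)-\frac{W_1}2\Big)\rho(r)+O(\eps W).$$
This is one half of (a). For $r<N$, the symmetry of the spectrum shows that $-D_f(r)$ is the limit from the left of $D_f$ at $N-r$, and the other half follows. For $r=N$ there is nothing to prove.

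For (b), integrate \eqref{eq:counting}. We find $\int_0^r\sigma_f=\Sc[\widetilde L](r)$, where
$$\widetilde L_I(c)=\int_{-\infty}^cL_I=\sum_{u\in\Z^I_{>0}}(c-\nu(u))_+.$$
Apply Lemma \ref{lem:summation} with $J=[N]$ and all $\lambda_F=1$, so that $Z_I=V_I/(|I|+1)!$. Up to $O(\eps W)$, the functions $\widetilde L_{[N]}$, $\widetilde L_{[N]\setminus\{i\}}$ and the remaining $\widetilde L_I$ are the respective integrals, from $-\infty$ to $c$, of
$$V\frac{c_+^N}{N!}-\frac W2\,\frac{c_+^n}{n!},\qquad W_i\frac{c_+^n}{n!},\qquad 0.$$
The latter family satisfies the assumptions of Lemma \ref{lem:bookkeeping} with $Q=R=0$. Since $\Sc$ commutes with integration from $-\infty$, we obtain
$$(V-W)\int_0^r\Phi_N-\int_0^r\sigma_f=W\int_0^r\Big(\frac12-\frac sN\Big)\rho(s)\,ds+O(\eps W).$$
We conclude by \eqref{eq:mu}.
\end{proof}

\begin{cor}\label{cor:dominating}
For every $\eta>0$ there is $\eps_1=\eps_1(n,\eta)>0$ such that, if $\eps\leq\eps_1$, every $r\in(0,n/2-\eta]$ is a dominating value for $f$.
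\end{cor}

\begin{proof}
Since $W_1\leq W/N$, Theorem \ref{B} (a) gives
$$D_f(r)\geq W\Big(\frac{n/2-r}{N}\,\rho(r)-C\eps\Big).$$
For small $\eps$, this is positive whenever $1/4\leq r\leq n/2-\eta$.

For $0<r\leq1/4$ we need another argument, because $\rho$ vanishes at $0$. In this range $\Phi_N(r)=r^N/N!$, and \eqref{eq:counting} reduces to $\sigma_f(r)=L_{[N]}(r)$. By Lemma \ref{lem:summation} (b) and homogeneity,
$$\sigma_f(r)\leq H_{[N]}(r)\leq G(r):=\int_{[1/2,\infty)^n}h_1(r,u)\,du=r^N\int_{[1/(2r),\infty)^n}h_1(1,u)\,du.$$
Hence $G(r)/r^N$ is non-decreasing. By the same lemma, $G$ has the expansion \eqref{eq:H}. Therefore
$$\frac{\sigma_f(r)}{\Phi_N(r)}\leq4^NN!\,G(1/4)=V-2N(W-W_1)+O(\eps W)\leq V-2nW+O(\eps W).$$
By \eqref{eq:mu}, this is less than $\mu$ for small $\eps$.
\end{proof}

\section{Dilated polyhedra}\label{section:dilated}

It remains to treat the values close to $n/2$. We first settle the case of ordinary multiple points exactly. We then compare an arbitrary polyhedron with that of an ordinary point of the same multiplicity. We write $\Delta_d=\{u\in\R_{\geq0}^N\mid|u|\geq d\}$.

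\subsection{Ordinary multiple points}
The following argument uses the one-dimensional case of Anderson's inequality \cite{Anderson}: under a symmetric unimodal law, a centered interval has at least the probability of any of its translates.

\begin{prop}\label{prop:ordinary}
For every integer $d\geq2$ and every $r\in(0,n/2]$, we have $D_{\Delta_d}(r)>0$.
\end{prop}

\begin{proof}
Let $X$ be the sum of $N$ independent variables, each uniform on $\{1,\ldots,d-1\}$. The spectral numbers of $x_1^d+\cdots+x_N^d$ are distributed as $X/d$. Thus $\sigma_f(r)=\mu\,\Prob(X\leq k)$, with $k=\lfloor dr\rfloor$. If $k<N$ this vanishes, so we assume $k\geq N$.

The numbers $p_j=p_j^{(N)}=\Prob(X=j)$ are symmetric about $Nd/2$. We claim that on their support $[N,N(d-1)]$ they decrease strictly with the distance to $Nd/2$. For $N=2$ the law is triangular. For $N\geq3$ we argue by induction, using
$$(d-1)\big(p^{(N)}_{j+1}-p^{(N)}_j\big)=p^{(N-1)}_j-p^{(N-1)}_{j+1-d}.$$
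If $j\geq N$ and $2j+1<Nd$, then $j$ lies in the support of $p^{(N-1)}$ and is strictly closer to $(N-1)d/2$ than $j+1-d$ is. The difference is therefore positive, as claimed.

Let $T_1,\ldots,T_N$ be uniform on $[-1/2,1/2]$, independent of each other and of $X$. The variable $Y=X-Nd/2+T_1$ has an even density $g$, which is non-increasing on $(0,\infty)$. Put $\xi=Nd/2-k-1/2$, so that $\Prob(X\leq k)=\Prob(Y\leq-\xi)$. Since $N/2-r\geq1/2$,
\begin{equation}\label{eq:xi}
\xi\geq d\Big(\frac N2-r\Big)-\frac12\geq(d-1)\Big(\frac N2-r\Big)>0.
\end{equation}
The function $y\mapsto\Prob(|Y+y|<\xi)$ is even and piecewise linear. For $y>0$ its slope is $g(\xi+y)-g(\xi-y)\leq0$, and for $0<y<1/2$ this slope equals $p_k-p_{k+1}<0$. The function thus has a strict maximum at $0$. Setting $Y'=Y+T_2+\cdots+T_N$, we infer that $\Prob(|Y'|<\xi)<\Prob(|Y|<\xi)$.

Now $Y'$ is a sum of $N$ independent variables, each uniform on a centered interval of length $d-1$. By symmetry and \eqref{eq:xi},
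$$\Prob(X\leq k)=\Prob(Y\leq-\xi)<\Prob(Y'\leq-\xi)=\Phi_N\Big(\frac N2-\frac\xi{d-1}\Big)\leq\Phi_N(r).\qedhere$$
\end{proof}

\subsection{The expansion for a fixed polyhedron}
The next lemma is a form of Ehrhart's theorem for real dilation factors (compare \cite{Linke}). We include the proof in order to identify the second coefficient. Put
$$\theta_\Gamma(m)=\sum_Fv_F\Big(\frac12-\{\ell_Fm\}\Big).$$

\begin{lem}\label{lem:ehrhart}
Let $m_0\in[0,1)$. On $m_0+\Z_{\geq0}$, the function $L_I^\Gamma(m)$ is a polynomial in $m$ with leading term $V_Im^{|I|}/|I|!$. Its coefficients are bounded independently of $m_0$. For $I=[N]$, the coefficient of $m^n$ is $(\theta_\Gamma(m_0)-W/2)/n!$.
\end{lem}

\begin{proof}
The case $I=\emptyset$ is trivial. Choose a triangulation of the compact faces of $\Gamma$ by lattice simplices. Each set $\R^I_{>0}$ is a disjoint union of relatively open cones over such simplices. Let $\tau$ be a simplex with vertices $q_1,\ldots,q_k$, and let $B_\tau$ be the set of lattice points in $\sum_j(0,1]q_j$. The lattice points of the open cone over $\tau$ are uniquely of the form $b+\sum c_jq_j$, with $b\in B_\tau$ and $c_j\in\Z_{\geq0}$. The number of those with $\nu\leq m$ is
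$$\sum_{b\in B_\tau}\binom{m-\nu(b)-\{m-\nu(b)\}+k}{k}.$$
This holds for all $m\geq0$, because $\nu(b)\leq k$ and the polynomial $\binom{x+k}{k}$ vanishes at $x=-1,\ldots,-k$. The assertions on polynomiality, on the leading term and on boundedness follow.

Suppose now that $k=N$, and that $\tau\subset F$ has lattice volume $v_\tau$. The coefficient of $m^n/n!$ in the sum above is
\begin{equation}\label{eq:second}
\sum_{b\in B_\tau}\Big(\frac{N+1}2-\nu(b)-\{m_0-\nu(b)\}\Big).
\end{equation}
The set $B_\tau$ represents the group $\Z^N/\sum\Z q_j$, of order $\ell_Fv_\tau$. Since $a_F$ is primitive, $\nu$ induces a homomorphism from this group onto $\ell_F^{-1}\Z/\Z$. Hence
$$\sum_b\{m_0-\nu(b)\}=v_\tau\Big(\{\ell_Fm_0\}+\frac{\ell_F-1}2\Big).$$
The coefficient of $q_j$ also induces a homomorphism to $\R/\Z$. Its kernel has order $\#B_{\tau_j}$, where $\tau_j$ is the face opposite to $q_j$. The sum of this coefficient over $B_\tau$ is therefore $(\#B_\tau+\#B_{\tau_j})/2$. As $\nu(b)$ is the sum of the $N$ coefficients of $b$, the expression \eqref{eq:second} equals
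$$v_\tau\Big(\frac12-\{\ell_Fm_0\}\Big)-\frac12\sum_j\#B_{\tau_j}.$$
A simplex $\tau'$ with $n$ vertices which is not contained in a coordinate hyperplane is a face of exactly two such $\tau$. Its own cone contributes $\#B_{\tau'}$ to the coefficient of $m^n/n!$ in $L_{[N]}$, so these terms cancel. The simplices $\tau'$ contained in coordinate hyperplanes contribute $-W/2$ in total.
\end{proof}

In view of \eqref{eq:W}, we introduce
\begin{equation}\label{eq:E}
E_\Gamma(r,t)=W\Big(\frac12-\frac rN\Big)-\theta_\Gamma(tr)=\sum_Fv_F\Big(|a_F|\Big(\frac12-\frac rN\Big)-\frac12+\{\ell_Ftr\}\Big).
\end{equation}

\begin{prop}\label{prop:fixed}
Uniformly for $r\in[0,N]$ and integers $t\geq2$, we have
$$D_{t\Gamma}(r)=t^n\rho(r)E_\Gamma(r,t)+O_\Gamma(t^{n-1}).$$
Put $r_\Gamma=\frac N2\big(1-\frac1W\sum_Fv_F\big)$. A number $r\in(0,r_\Gamma)$ is dominating for $t\Gamma$ for all large $t$. A number $r>r_\Gamma$ fails to be so for infinitely many $t$.
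\end{prop}

\begin{proof}
We have $L_I^{t\Gamma}(c)=L_I^\Gamma(tc)$, and $tc\in tr+\Z$ when $c\in r+\Z$. By Lemma \ref{lem:ehrhart}, we can apply Lemma \ref{lem:bookkeeping} with $P=t^NV$, $P_i=t^nW_i$, $Q=t^n\theta_\Gamma(tr)$ and $R=O_\Gamma(t^{n-1})$. Since $\mu=t^NV-t^nW+O_\Gamma(t^{n-1})$, the expansion follows.

For the remaining assertions, rewrite \eqref{eq:E} as
$$E_\Gamma(r,t)=\frac WN(r_\Gamma-r)+\sum_Fv_F\{\ell_Ftr\}.$$
The last sum is non-negative. It tends to $0$ along any sequence $t\to\infty$ with $\{tr\}\to0$, and such a sequence exists for every real $r$. This settles the case $r<N$. For $r\geq N$ we have $D_{t\Gamma}(r)=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
For $\Gamma=\Delta_1$ we have $r_\Gamma=n/2$, and the proposition reads
\begin{equation}\label{eq:fermat}
D_{\Delta_t}(r)=t^n\rho(r)\Big(\frac n2-r+\{tr\}\Big)+O(t^{n-1}).
\end{equation}
The polyhedron $\Delta_t$ has $W_i=t^n$ and $\eps=1/t$. Hence the coefficient $1/2$ on the right of Theorem \ref{B} (a) cannot be lowered.
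\end{remark}

\subsection{Comparison with an ordinary point}
Let $d$ be the minimum of $|u|$ on $\Gamma$, so that $\Gamma\subset\Delta_d$ and $\nu(u)\leq|u|/d$. Let $F_0=\Gamma\cap\{|u|=d\}$. We put $v_0=v_{F_0}$ if $F_0$ is a facet, and $v_0=0$ otherwise. We measure the difference between $\Gamma$ and $\Delta_d$ by
$$M=\sum_{F\neq F_0}|a_F|\,v_F=W-Nv_0.$$
It vanishes only if $\Gamma=\Delta_d$. Since $v_0\leq d^n\leq W_i$ for all $i$, we have
\begin{equation}\label{eq:v0}
0\leq d^n-v_0\leq M/N.
\end{equation}
In the following estimate, the error depends on $\Gamma$ only through $M$.

\begin{prop}\label{prop:comparison}
Uniformly for $r\in[0,N]$, integers $t\geq2$ and all $\Gamma$, we have
$$D_{t\Gamma}(r)-D_{t\Delta_d}(r)=t^n\rho(r)\big(E_\Gamma(r,t)-E_{\Delta_d}(r,t)\big)+O(Mt^{n-1}).$$
\end{prop}

\begin{proof}
Put $\Lambda_I=L_I^\Gamma-L_I^{\Delta_d}$. For $m\geq0$, the number $\Lambda_I(m)$ counts the points of $\Z^I_{>0}$ in
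$$\Omega_m=\{u\in\R_{\geq0}^N\mid\nu(u)\leq m<|u|/d\}.$$
We first estimate these numbers for $0\leq m\leq N+1$, and then interpolate.

A line parallel to $e_i$ meets $\Omega_m$ in an interval. If the interval is non-empty, its upper end satisfies $\nu(u)=m$ and $|u|>dm$, so it lies on $mF$ for some compact facet $F\neq F_0$. Triangulate these facets by lattice simplices $\tau$. Then $\pi_i(\Omega_m)$ is covered by the sets $m\,\pi_i(\tau)$, where $\pi_i(\tau)$ is an $n$-dimensional lattice simplex of lattice volume $a_{F,i}v_\tau$. Any translate of $m\,\pi_i(\tau)$ lies in a half-open parallelepiped spanned by $N+2$ times the edge vectors at a vertex of $\pi_i(\tau)$. This parallelepiped contains exactly $(N+2)^na_{F,i}v_\tau$ lattice points. We conclude that
\begin{equation}\label{eq:projection}
\text{every translate of $\pi_i(\Omega_m)$ contains $O(M)$ points of $\Z^n$.}
\end{equation}
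If $I\neq[N]$, we choose $i\notin I$ and deduce that $\Lambda_I(m)=O(M)$.

For $I=[N]$, let $\omega_i$ be the product of the Lebesgue measure in the first $i$ coordinates and the counting measure of $\Z_{>0}$ in the others. The length of an interval in $\R_{\geq0}$ and the number of positive integers in it differ by at most $1$. Hence $|\omega_i(\Omega_m)-\omega_{i-1}(\Omega_m)|$ is at most the measure of $\pi_i(\Omega_m)$ for the product of the remaining factors. That measure is bounded by an average of numbers of lattice points in translates of $\pi_i(\Omega_m)$, so it is $O(M)$ by \eqref{eq:projection}. Summing over $i$, we find
$$\Lambda_{[N]}(m)=\vol(\Omega_m)+O(M)=(V-d^N)\frac{m^N}{N!}+O(M).$$

Now fix $m_0\in[0,1)$. By Lemma \ref{lem:ehrhart}, the $\Lambda_I$ are polynomials of degree at most $|I|$ on $m_0+\Z_{\geq0}$. Lagrange interpolation at $m_0,m_0+1,\ldots,m_0+N$ shows that all their coefficients are $O(M)$, uniformly in $m_0$, except the coefficient of $m^N$ in $\Lambda_{[N]}$. Taking $m_0=\{tr\}$, we can thus apply Lemma \ref{lem:bookkeeping} to $K_I(c)=\Lambda_I(tc)$, with
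$$P=t^N(V-d^N),\qquad P_i=t^n(W_i-d^n),\qquad Q=t^n\big(\theta_\Gamma(tr)-\theta_{\Delta_d}(tr)\big),\qquad R=Mt^{n-1}.$$
The bound on the leading coefficients also gives $V_I-d^{|I|}=O(M)$ for $I\neq[N]$. By Theorem \ref{theo:classical} (a), the Milnor numbers of $t\Gamma$ and $t\Delta_d$ therefore differ by $P-\sum P_i+O(Mt^{n-1})$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (b) is Proposition \ref{prop:fixed} for $\Gamma=\Delta_1$.

For (a), recall that $\eps(t\Gamma)\leq1/t$. Corollary \ref{cor:dominating} therefore covers $0<r\leq n/2-1/4$, as soon as $t\geq1/\eps_1(n,1/4)$. Suppose that $n/2-1/4\leq r\leq n/2$. By Proposition \ref{prop:ordinary}, we may assume $M>0$.

Put $\delta=n/2-r+\{dtr\}$. By \eqref{eq:E} we have $E_{\Delta_d}(r,t)=d^n\delta$, and $F_0$ contributes $v_0\delta$ to $E_\Gamma(r,t)$. Every other compact facet has $|a_F|\geq N+1$. Since $\frac12-\frac rN\geq\frac1{2N}$, its contribution is at least
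$$v_F\,\frac{|a_F|-N}{2N}\geq\frac{|a_F|\,v_F}{2N(N+1)}.$$
Proposition \ref{prop:comparison} thus gives
\begin{equation}\label{eq:final1}
D_{t\Gamma}(r)-D_{t\Delta_d}(r)\geq t^n\rho(r)\Big(\frac M{2N(N+1)}-(d^n-v_0)\delta\Big)+O(Mt^{n-1}).
\end{equation}
On the other hand, $D_{t\Delta_d}(r)$ is positive by Proposition \ref{prop:ordinary}. It therefore does not increase when multiplied by $1-v_0/d^n\in[0,1]$. Applying \eqref{eq:fermat} to $t\Delta_d=\Delta_{td}$, and then \eqref{eq:v0}, we obtain
\begin{equation}\label{eq:final2}
D_{t\Delta_d}(r)\geq\Big(1-\frac{v_0}{d^n}\Big)D_{t\Delta_d}(r)=t^n\rho(r)(d^n-v_0)\delta+O(Mt^{n-1}).
\end{equation}
The terms in $\delta$ cancel in the sum of \eqref{eq:final1} and \eqref{eq:final2}, and we are left with
$$D_{t\Gamma}(r)\geq Mt^n\Big(\frac{\rho(r)}{2N(N+1)}+O(1/t)\Big).$$
Since $\rho$ has a positive minimum on $[n/2-1/4,n/2]$, the right hand side is positive once $t$ exceeds a bound depending only on $n$.
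\end{proof}

\subsection{Hodge numbers and analytic torsion}

\begin{proof}[Proof of Theorem \ref{C}]
An integer $p<n/2$ satisfies $p+1\leq N/2$. By Theorem \ref{B} (b),
$$\kappa_p(f)\geq W\Big(\int_p^{p+1}\Big(\frac12-\frac sN\Big)\rho(s)\,ds-2C\eps\Big),$$
and the integral is positive. This proves (a) for $\eps_0$ small enough. An integer $p+1<n/2$ is at most $n/2-1/2$, so (b) follows from Corollary \ref{cor:dominating}. Finally, we may take $t_0\geq1/\eps_0$ in Theorem \ref{A}. Then (c) follows from that theorem and from (a).
\end{proof}

We end with the consequence for degenerations. Let $\pi\colon X\to\mathbb D$ be a projective morphism from a K\"ahler manifold to the unit disc, of relative dimension $n$, whose critical points are isolated and lie over $0$. For each critical point $x$, let $\pi_x$ be the germ of $\pi$ at $x$. Eriksson--Freixas i Montplet \cite{EF2} prove that the analytic torsion of the holomorphic $p$-forms on the fibers satisfies
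$$(-1)^{n-p}\log\tau(X_s,\Omega^p_{X_s})=\Big(\sum_x\kappa_p(\pi_x)\Big)\log|s|^2+o(\log|s|)\qquad\text{as }s\to0.$$
Theorem \ref{C} (a) determines the sign of the leading coefficient.

\begin{cor}\label{cor:torsion}
Suppose that $X_0$ is singular and that, in suitable coordinates, each germ $\pi_x$ is convenient and non-degenerate with $\eps\leq\eps_0$. Then for $0\leq p<n/2$, the function $\tau(X_s,\Omega^p_{X_s})^{(-1)^{n-p}}$ is bounded by a positive power of $|s|$ as $s\to0$. \qed
\end{cor}

\end{document}
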